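\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
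\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\mult}{mult}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathsf R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\sH}{\mathscr H}
\newcommand{\rH}{\mathrm H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rb}{\overline\rho}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}

\title{A non-minimal R=T theorem for odd orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

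\begin{abstract}
We prove an integral $\R=\T$ theorem for Shimura varieties of $\SO_{2m+1}$ over totally real fields, in any weight and with any ramification away from $\ell$. It holds at every prime $\ell>4m+2$ in the Fontaine--Laffaille range at which the residual representation is absolutely irreducible over the $\ell$-th cyclotomic extension. The rigidity and vanishing hypotheses of Peng and Whitmore are not needed. The main step is to show, without a genericity assumption, that the localized mod $\ell$ cohomology lies in the middle degree. For this we combine Taylor--Wiles places with Hecke annihilators at a large number of auxiliary primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a totally real number field $F$ and a positive integer $m$. We identify the Hecke algebra of a Shimura variety for $\SO_{2m+1}$ with a deformation ring of a symplectic residual representation $\rb$ of $\Gal_F$, allowing any ramification away from the residue characteristic (see Theorem~\ref{RT}). To do so, we show that the cohomology localized at $\rb$ is torsion free and lies in the middle degree (see Theorem~\ref{vanishing}).

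Theorems of this kind go back to Wiles and Taylor--Wiles \cite{Wil,TW}. For unitary groups, minimal $\R=\T$ theorems were proved in \cite{CHT,LTXZZ}, and non-minimal automorphy lifting theorems in \cite{Tay,Tho,BLGGT}. Definite classical groups were studied by Zhang \cite{Zha}.

The closest earlier work is that of Peng and Whitmore \cite{PW}. Their $\R=\T$ theorem for orthogonal Shimura varieties \cite[\S4.4]{PW} has two substantial hypotheses besides irreducibility. Hypothesis (D3) asks that $\rb$ be \emph{rigid}, which mainly means that all local liftings at the bad places are minimally ramified. Hypothesis (D4) asks that the localized cohomology vanish off the middle degree. Their main theorem concerns a cuspidal representation $\Pi$ with a supercuspidal component, and requires constant coefficients or a Shimura variety of dimension zero. It holds at all but finitely many primes. The primes discarded in its proof include those at which $\Pi$ is congruent to another form, so that both rings equal the coefficient ring at the primes that remain. Our aim is to treat the congruence primes as well, in all weights.

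We now state the result. Let $\Pi$ be a regular algebraic self-dual cuspidal representation of $\GL_{2m}(\A_F)$ with trivial central character, that is, a $0$-REASDC representation in the sense of \cite{PW}. Let $\xi$ be its weight and $\{\rho_{\Pi,\lambda}\}_\lambda$ its compatible system, with coefficients in a number field $E$. Let $w$ be the difference between the largest and the smallest Hodge--Tate weight. We are also given
\begin{itemize}
\item a quadratic space $V$ of dimension $2m+1$ over $F$, of signature $(2m+1,0)$ or $(2m-1,2)$ at each real place; and
\item a finite set $\Sigma$ of finite places, and a neat level $K=\prod_vK_v\subset\SO(V)(\A_F^\infty)$ that is hyperspecial outside $\Sigma$.
\end{itemize}
We suppose that $\Pi$ is the functorial lifting of a cuspidal representation of $\SO(V)(\A_F)$ having $K$-fixed vectors. Write $X_K$ for the Shimura variety, $d$ for its dimension, and $\sL_\xi$ for the integral local system of weight $\xi$.

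Let $\lambda$ be a place of $E$ above $\ell$, let $\OO$ be the ring of integers of a sufficiently large finite extension of $E_\lambda$, and let $\rb$ be the reduction of $\rho_{\Pi,\lambda}$. It determines a maximal ideal $\fm$ of the Hecke algebra away from $\Sigma$ and $\ell$. Put
\[
\sH=\rH^d(X_K,\sL_\xi)_\fm ,
\]
and let $\T_\fm$ be the image of that Hecke algebra in $\End_\OO(\sH)$. As in \cite{PW}, $\R_\sS$ classifies symplectic deformations of $\rb$ that are Fontaine--Laffaille above $\ell$, unrestricted at $\Sigma$, and unramified elsewhere.

For $v\in\Sigma$, call an irreducible component of the local lifting ring \emph{visible} if its tempered $L$-packets for $\SO(V_v)$ have $K_v$-fixed vectors (see Definition~\ref{visible}). Let $\R_v^K$ be the union of the visible components, and let $\R_{\sS,K}$ be the quotient of $\R_\sS$ defined by these local conditions.

\begin{mainthm}\label{A}
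Suppose that $\ell$ is unramified in $F$ and lies under no place of $\Sigma$, that $\ell>\max\{4m+2,w+1\}$, and that $\rb|_{\Gal_{F(\mu_\ell)}}$ is absolutely irreducible. Then:
\begin{enumerate}
\item $\rH^i(X_K,\sL_\xi)_\fm=0$ for $i\ne d$, and $\sH$ is free over $\OO$.
\item $\R_\sS$ is a reduced complete intersection, finite and flat over $\OO$.
\item $\T_\fm$ is canonically the maximal $\OO$-flat quotient of $\R_{\sS,K}$. It equals $\R_{\sS,K}$ if and only if every $\R_v^K$ is Cohen--Macaulay.
\item The canonical map $\R_\sS\to\T_\fm$ is an isomorphism if and only if all components are visible at every $v\in\Sigma$. This holds at $v$ if $\SO(V_v)$ is split and $K_v$ is sufficiently small, and also if all local liftings at $v$ are minimally ramified.
\item If every $\R_v^K$ is formally smooth over $\OO$, then $\sH$ is free over $\T_\fm$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{B}
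\leavevmode
\begin{enumerate}
\item If $\ell>2w+1$, it suffices in Theorem~\ref{A} that $\rb$ be absolutely irreducible. If $\Pi_{v_0}$ is supercuspidal, this is the case whenever $\ell\nmid\|v_0\|^{2m}-1$.
\item For arbitrary $\xi$, $V$ and $K$, and for all but finitely many $\lambda$ with $\rb$ absolutely irreducible, $\R_\sS\cong\T_\fm$ and $\sH$ is free over $\T_\fm$.
\end{enumerate}
\end{maincor}

Thus the main theorem of \cite{PW} holds with no restriction on the weight or on $d$. Moreover, one can always choose $V$ split at all finite places, because the two permitted signatures have opposite Hasse invariants. For such $V$ and a supercuspidal $\Pi_{v_0}$, the isomorphism $\R_\sS\cong\T_\fm$ holds in small enough level at every prime outside an explicit set, however many congruences $\Pi$ has. Without a supercuspidal component, the irreducibility hypothesis is known for a set of primes of positive density \cite{PT}, \cite[Proposition~5.3.2]{BLGGT}, and of density one for many $m$ \cite{FW}.

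\begin{rem*}
Some hypothesis is needed in part (5): freeness is false at level-raising places with Iwahori or deeper level (see Proposition~\ref{notfree}). We do not treat reducible $\rb$ or quadratic spaces of even dimension. Like \cite{PW}, we use the endoscopic classification \cite{Art,Ish} throughout.
\end{rem*}

Most of the work lies in part (1). The vanishing theorems of \cite{CS,Pen,YZ} require a rational prime above which $\rb$ is generic at every place. We neither assume nor produce such a prime. Instead we show that, for infinitely many primes $p$, some nonzero Hecke operator $\delta_p$ at $p$ kills the mod $\ell$ cohomology below the middle degree, whatever the level away from $p$. This operator may well lie in $\fm$. In a Taylor--Wiles system, however, the Frobenius elements at finitely many given primes deform independently. So the equations $\delta_{p_1}=\dots=\delta_{p_t}=0$ force the lowest cohomology group to have codimension at least $t$ minus a constant. On the other hand, this codimension is bounded in terms of the Betti numbers of $X_K$, in the spirit of \cite{CG}. Taking $t$ large gives a contradiction.

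Several ingredients are adapted from earlier work. An explicit uniform annihilator was found for $\mathrm U(n,n)$ by A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW}, following Koshikawa \cite{Kos}. Ours is not explicit; it comes from the Igusa stack of \cite{DHKZ} and a growth estimate. Galois representations for torsion classes come from Scholze's theorem \cite{Sch}, and the boundary is handled by twisting, as in \cite{HLTT,Sch}. Our Taylor--Wiles places are those of Thorne \cite{Tho}, put in symplectic form; see also \cite{Whi}. Part (2) combines \cite{BLGGT} and \cite{All} with the complete intersection property of local lifting rings \cite{Sho,DHKM}, by an argument familiar from the work of B\"ockle and of Khare--Wintenberger.

\subsection{Notation and conventions}

\begin{itemize}
\item For a finite place $v$, we write $\kappa_v$ for the residue field, $\|v\|$ for its order, $\varpi_v$ for a uniformizer, and $\phi_v$ for a corresponding \emph{geometric} Frobenius element.
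\item $\OO\subset\Ql$ is the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\varpi$ and residue field $\kappa$. It is enlarged when convenient, and it contains $\sqrt{\|v\|}$ for all $v\nmid\ell$. Assertions that do not mention components descend to the original coefficient ring by faithful flatness.
\item We identify $\CC$ with $\Ql$. Changing the identification may change the sign of $\sqrt{\|v\|}$, but it does so on the Galois side and on the automorphic side alike.
\item $\varepsilon$ is the $\ell$-adic cyclotomic character. Unless stated otherwise, liftings and deformations take values in $\GSp_{2m}$ and have similitude character $\varepsilon^{1-2m}$. For such a $\rho$ and $v\nmid\ell$, put
$s_v(\rho)=\|v\|^{(1-2m)/2}\rho(\phi_v)\in\Sp_{2m}$.
\item $\ad$ is $\mathfrak{sp}_{2m}(\kappa)$ with the adjoint action of $\rb$, and $D=\dim\Sp_{2m}$. We abbreviate $\dim_\kappa\rH^i$ to $h^i$.
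\item $G=\SO(V)$, and $\sn$ is the spinor norm. Levels in $G(\A_F^\infty)$ are neat and factorizable.
\end{itemize}

\section{Preliminaries}

The following data are in force up to \S\ref{ss:vary}.

\begin{setup}\label{setup}\leavevmode
\begin{itemize}
\item $\ell>4m+2$ is a prime unramified in $F$.
\item $\rb\colon\Gal_F\to\GSp_{2m}(\kappa)$ has similitude character $\varepsilon^{1-2m}$ and is absolutely irreducible on $\Gal_{F(\mu_\ell)}$. The field $\kappa$ contains the eigenvalues of all elements of its image.
\item $S$ is a finite set of finite places containing those above $\ell$ and those where $\rb$ or $G$ is ramified.
\item $p_0$ is a prime that splits completely in $\overline F{}^{\ker\rb}(\mu_\ell)$ and lies under no place of $S$.
\item $L/F$ is a CM quadratic extension in which the places of $S$ split, and in which one place above $p_0$ is inert and the others split. Its quadratic character is $\eta$.
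\end{itemize}
\end{setup}

By the choice of $p_0$, the field $L$ is linearly disjoint from $\overline F{}^{\ker\rb}(\mu_\ell)$ over $F$, and $\eta$ is nontrivial on the finite id\`eles of $\Q$. A \emph{split place} will mean a place of $F$ that splits in $L$.

\subsection{Hecke algebras}

In this subsection, we fix our notation for Hecke operators.

Let $K$ be hyperspecial outside $S$. For $v\notin S$, the spherical Hecke algebra $\cH_v$ over $\OO$ is generated by the coefficients of the characteristic polynomial $P_v$ of the Satake parameter. Put $\T^S=\bigotimes'_{v\notin S}\cH_v$. Let $\fm$ be the maximal ideal modulo which each $P_v$ is the characteristic polynomial of $s_v(\rb)$. Let $\T^S_{\rm spl}\subset\T^S$ be generated by the $\cH_v$ at split places, and put $\fm_{\rm spl}=\fm\cap\T^S_{\rm spl}$.

The Hochschild--Serre spectral sequence for a normal subgroup of $K$ is equivariant for the Hecke operators at places where the level is unchanged. Since the Weyl group contains $-1$, the operators in $\T^S$ are self-adjoint for Poincar\'e duality.

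\subsection{Automorphic representations}

In this subsection, we state what we use from the endoscopic classification.

\begin{thm}[\cite{Art,Ish,Shi,Car12,Car14}; see also {\cite[\S\S2.2--2.3]{PW}}]\label{arthur}\leavevmode
\begin{enumerate}
\item The tempered dual of $G(F_v)$ is partitioned into finite packets $\Pi_\varphi$, indexed by tempered parameters $\varphi$ with values in $\Sp_{2m}(\CC)$. The packets are nonempty if $G$ is split at $v$. If $\varphi=\varphi_1\oplus\varphi_0\oplus\varphi_1^\vee$ and $\pi_1$ corresponds to $\varphi_1$, then
\[
\bigoplus_{\pi\in\Pi_\varphi}\pi\cong\bigoplus_{\pi_0\in\Pi_{\varphi_0}}\Ind(\pi_1\boxtimes\pi_0).
\]
Both sides are zero if $G(F_v)$ has no such Levi subgroup.
\item Every discrete automorphic representation $\pi$ of $G(\A_F)$ has a functorial lifting to $\GL_{2m}$. If $\Pi'$ is $0$-REASDC, then it is of symplectic type and everywhere tempered, with parameters $\varphi_v$ say. The $\pi$ that lift to $\Pi'$ are exactly the restricted products of members of the $\Pi_{\varphi_v}$, and each has multiplicity one.
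\item Suppose that $\pi_\infty$ has the infinitesimal character of an algebraic representation. Then there is a semisimple representation $\rho_\pi$ of $\Gal_F$ such that $s_v(\rho_\pi)$ gives the Satake parameter of $\pi_v$ for almost all $v$. If $\rho_\pi$ is irreducible, then the lifting of $\pi$ is $0$-REASDC. In that case $\rho_\pi$ is symplectic with similitude character $\varepsilon^{1-2m}$, is de Rham with the expected weights, and satisfies local-global compatibility at all finite places.
\end{enumerate}
\end{thm}

\subsection{A cover of Hodge type}\label{ss:cover}

In this subsection, we assume $d>0$ and relate $X_K$ to a Shimura variety of Hodge type.

Let $\widetilde G=(\GSpin(V)\times\Res_{L/F}\mathbb G_m)/\mathbb G_m$, with the similitude character $\nu(g,z)=\nu(g)z\overline z$. Let $G_0=\ker\nu$, and let $G_1\subset\Res_{F/\Q}\widetilde G$ be the subgroup on which $\nu$ lies in $\mathbb G_{m,\Q}$. The center of $G_0$ is the norm one torus $\mathrm U(1)$. The character $G_0\to\mathrm U(1)$ given by $(g,z)\mapsto z/\overline z$ restricts to squaring on the center.

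Take the usual Hodge homomorphism of $\GSpin$ at the indefinite places, and a CM type of $L$ at the definite ones. This gives a Shimura datum for $G_1$ lifting that of $G$. It is of Hodge type via the representation $C^+(V)\otimes_FL$ \cite[2.3.2 and 2.3.10]{Del}. We denote its Shimura varieties by $Y_{K_1}$.

Let $\widetilde K$ be the preimage of $K$ in $\Spin(V)(\A_F^\infty)$. We say that a neat level $K_1$ \emph{covers} $K$ if it maps into $K$ and $K_1\cap\widetilde K$ is normal of $2$-power index in $\widetilde K$. For $p$ odd, a pro-$p$ level $K_p$ lifts uniquely to the spin group. Multiplying such lifts by open subgroups of the center gives arbitrarily small levels $K_{1,p}$. Hence, after $K$ is shrunk above one odd prime other than $\ell$, it is covered by a $K_1$ contained in the principal congruence subgroup at that prime. We call such a $K$ \emph{small}.

At the remaining odd primes $p\ne\ell$ that are unramified in $L$ and where $K_p$ lies in a hyperspecial subgroup, we take $K_{1,p}$ to be the preimage of $K_p$ in a hyperspecial subgroup. If $v\mid p$ is split, then $G_0(F_v)\cong\GSpin(V_v)$ is a direct factor of $G_1(\Q_p)$. Its Hecke algebra maps onto that of $G(F_v)$, compatibly with pullback along $Y_{K_1}\to X_K$.

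\begin{lm}\label{cover}
If $K_1$ covers $K$, then pullback from $X_K$ to $Y_{K_1}$ is injective on $\rH^*(-,\kappa)$ and on $\rH^*_c(-,\kappa)$.
\end{lm}

\begin{proof}
By strong approximation for $\Spin(V)$, the spinor norm identifies $\pi_0(X_K)$ with a quotient of $\A_F^{\infty,\times}/F^\times_{>0}$. The spinor norms of elements of $G_1(\A^\infty)$ form the group $\A_\Q^{\infty,\times}\cdot\mathrm N_{L/F}\A_L^{\infty,\times}$. This group surjects onto $\A_F^{\infty,\times}/F^\times_{>0}$, because $\eta$ is nontrivial on $\A_\Q^{\infty,\times}$. So $Y_{K_1}\to X_K$ is surjective.

On connected components it is a finite covering $\Gamma_1\backslash X^+\to\Gamma\backslash X^+$. The kernel of $\sn$ has $2$-power index in $\Gamma$, and the image of $\Gamma_1$ contains a subgroup of $2$-power index in this kernel. The degree is therefore a power of $2$, hence invertible in $\kappa$.
\end{proof}

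\section{Deformation}

\subsection{Visible components}

In this subsection, we attach a local lifting condition to a level $K_v$ at a place $v\nmid\ell$.

The universal lifting ring $\R_v^\square$ of $\rb|_{\Gal_{F_v}}$ is a reduced complete intersection, flat of relative dimension $D$ over $\OO$; see \cite{DHKM} and \cite[\S3.5]{PW}. We take $\OO$ so large that its irreducible components are geometrically irreducible. Each $\Ql$-point $x$ gives, after a twist by $|\cdot|^{(2m-1)/2}$ and Frobenius semisimplification, a parameter $\varphi_x\colon W_{F_v}\times\SL_2\to\Sp_{2m}$. If $\varphi_x$ is tempered, we call $x$ tempered and put
\[
\mult_v(x)=\sum_{\pi\in\Pi_{\varphi_x}}\dim\pi^{K_v}.
\]

\begin{lm}\label{constant}
A tempered point lies on only one component of $\Spec\R_v^\square$. If $x$ and $y$ are tempered points on the same component, then $\mult_v(x)=\mult_v(y)$.
\end{lm}

\begin{proof}
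The geometric generic fiber of $\Spec\R_v^\square$ maps to the variety $\mathcal W$ of $\Sp_{2m}$-valued Weil--Deligne representations $(r,N)$ that are trivial on a fixed open subgroup of the inertia group $I$. At a tempered point, purity shows that $\rH^2$ of the adjoint representation vanishes. So both spaces are smooth there, which proves the first claim.

Stratify $\mathcal W$ by the finitely many conjugacy classes of pairs $(r|_I,N)$. Each stratum fibers over such a class, with fibers that are torsors under the centralizer of the pair. It is therefore smooth of dimension $D$. It follows that the irreducible components of $\mathcal W$ are the closures of the connected components of the strata. Since $x$ and $y$ are smooth points on one irreducible component, they lie in one connected component of one stratum.

After conjugation we may thus assume that $\varphi_x$ and $\varphi_y$ agree on $I\times\SL_2$, and that $\varphi_y(\phi_v)\in C^\circ\varphi_x(\phi_v)$, where $C$ is the centralizer of the common restriction. Let $T$ be a maximal torus in the centralizer of $\varphi_x$. Every semisimple element of $C^\circ\varphi_x(\phi_v)$ is $C^\circ$-conjugate to an element of $T\varphi_x(\phi_v)$ \cite[1.14]{Lus}. Decompose $\varphi_x=\varphi_0\oplus\bigoplus_i(\varphi_i\oplus\varphi_i^\vee)$ under $T$. Then $\varphi_y$ arises by twisting each $\varphi_i$ by an unramified character. By Theorem~\ref{arthur}(1), the sums over the two packets are induced from unramified twists of one representation. They have the same restriction to $K_v$.
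\end{proof}

\begin{defi}\label{visible}
A component of $\Spec\R_v^\square$ is \emph{visible} if it contains a tempered point $x$ with $\mult_v(x)>0$. We write $\R_v^K$ for the reduced quotient of $\R_v^\square$ given by the union of the visible components.
\end{defi}

Like any union of components, $\R_v^K$ is flat over $\OO$ and is stable under conjugation by elements that reduce to the identity.

\subsection{Fontaine--Laffaille deformations}

In this subsection, we check that the symplectic lifting ring is smooth in the whole Fontaine--Laffaille range, which is twice the range used in \cite[\S3.3]{PW}.

\begin{prop}\label{FL}
Let $v\mid\ell$. Suppose that $\rb|_{\Gal_{F_v}}$ has a crystalline lifting with regular Hodge--Tate weights in an interval of length at most $\ell-2$. Then the ring $\R_v^{\rm FL}$ of Fontaine--Laffaille liftings with these weights is formally smooth over $\OO$, of relative dimension $D+[F_v:\Q_\ell]m^2$.
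\end{prop}

\begin{proof}
The analogous ring $\R'$ for $\GL_{2m}$ is formally smooth \cite[\S2.4.1]{CHT}. Its $\Ql$-points are the crystalline liftings with the given weights. Let $J$ be the matrix of the symplectic form. The involution $\rho\mapsto\varepsilon^{1-2m}J^{-1}\rho^{-\top}J$ preserves these points, so it acts on $\R'$. Its fixed locus is defined by $\R_v^{\rm FL}$.

Since $\ell$ is odd, $\R'$ has coordinates on which the involution acts by signs. Hence the fixed locus is formally smooth. Its dimension is that of the symplectic crystalline lifting ring, which is computed in \cite[Theorem~A]{BG}.
\end{proof}

\subsection{Taylor--Wiles deformations}

In this subsection, we choose Taylor--Wiles places.

\begin{defi}
A \emph{Taylor--Wiles place} of level $n\ge1$ is a split place $v\notin S$ such that $\|v\|\equiv1\pmod{\ell^n}$ and $s_v(\rb)$ is semisimple, together with an eigenvalue $\alpha\ne\pm1$ of $s_v(\rb)$. We write $e_\alpha$ for the corresponding eigenprojector, and $\Delta_v$ for the maximal quotient of $\kappa_v^\times$ of $\ell$-power order.
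\end{defi}

At such a place, every lifting decomposes under $\Gal_{F_v}$ as $\rho_\alpha\oplus\rho_0\oplus\rho_{\alpha^{-1}}$, according to the residual eigenvalues of $s_v$; see \cite[\S3.4]{PW}. We say that the lifting is \emph{of Taylor--Wiles type} if inertia acts trivially on $\rho_0$ and by scalars on $\rho_\alpha$. By class field theory, these scalars form a character of $\Delta_v$.

The tangent space $\mathcal L_v\subset\rH^1(F_v,\ad)$ of this condition is spanned by the unramified classes and one class sending a tame generator to $e_\alpha-e_{\alpha^{-1}}$. Hence
\begin{equation}\label{eq:tangent}
\dim\mathcal L_v=h^0(F_v,\ad)+1,\qquad
\mathcal L_v^\perp=\{c\text{ unramified}:\tr(e_\alpha c(\phi_v))=0\}.
\end{equation}

\begin{lm}\label{TWexist}
Let $S'\supset S$ be a finite set of places, let $s\ge h^1(\Gal_{F,S'},\ad(1))$, and let $n\ge1$. There is a set $Q$ of $s$ Taylor--Wiles places of level $n$, disjoint from $S'$, such that no nonzero class in $\rH^1(\Gal_{F,S'},\ad(1))$ lies in $\mathcal L_v^\perp$ for all $v\in Q$.
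\end{lm}

\begin{proof}
We follow \cite[Proposition~4.4]{Tho}. The group $\Gamma=\rb(\Gal_{F(\mu_\ell)})$ is adequate in $\GL_{2m}(\kappa)$ by \cite[Theorem~A.9]{Tho}. So it has no quotient of order $\ell$, and $\rH^0(\Gamma,\ad)=\rH^1(\Gamma,\ad)=0$. Moreover, for every nonzero submodule $W\subset\ad$, some semisimple $\gamma\in\Gamma$ has an eigenprojector $e_\alpha$ with $\tr(e_\alpha W)\ne0$. Here $\alpha\ne\pm1$, because $e_{\pm1}$ is self-adjoint and hence orthogonal to $\mathfrak{sp}_{2m}$.

Put $L_n=L(\mu_{\ell^n})$, so that $\rb(\Gal_{L_n})=\Gamma$. By the above and the Chebotarev theorem, there are infinitely many Taylor--Wiles places of level $n$. Let $L_n'/L_n$ be cut out by $\rb$, and let $c$ represent a nonzero class. By inflation-restriction, $c(\Gal_{L_n'})$ spans a nonzero submodule $W$. Take $\gamma$ and $\alpha$ for this $W$, and lift $\gamma$ to $\sigma\in\Gal_{L_n}$. After multiplying $\sigma$ by an element of $\Gal_{L_n'}$, we have $\tr(e_\alpha c(\sigma))\ne0$. A place with Frobenius close to $\sigma$ then excludes $c$. Repeating this at most $s$ times, and adding further places if needed, gives $Q$.
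\end{proof}

For a set $Q$ of Taylor--Wiles places, put $\Delta_Q=\prod_{v\in Q}\Delta_v$. The following observation lets us compare deformation rings with Hecke algebras.

\begin{lm}\label{traces}
Any global deformation ring of $\rb$ with finite ramification is topologically generated by the traces of Frobenius at the split places outside any given finite set.
\end{lm}

\begin{proof}
These Frobenius elements are dense in $\Gal_L$. By Carayol's lemma \cite[Lemma~2.1.10]{CHT}, a deformation to $\kappa[\epsilon]/\epsilon^2$ with constant traces on $\Gal_L$ has trivial class in $\rH^1(L,\mathfrak{gl}_{2m})$. Since $\ell$ is odd, $\rH^1(F,\ad)$ injects into this group.
\end{proof}

\subsection{Local computations}\label{ss:local}

In this subsection, we describe the automorphic side at a Taylor--Wiles place $v$. Compare \cite[\S5]{Tho} and \cite{Whi}.

Let $r$ be the multiplicity of $\alpha$, and let $P\subset G_{F_v}$ be the standard parabolic subgroup with Levi factor $M=\GL_r\times\SO_{2(m-r)+1}$. Let $K_{v,0}$ be the corresponding parahoric subgroup of the hyperspecial group $K_v$. Let $K_{v,1}$ be the kernel of the map $K_{v,0}\to\Delta_v$ given by the determinant on $\GL_r$, and put $M_1=M(F_v)\cap K_{v,1}$.

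The Hecke algebra of $(M(F_v),M_1)$ is commutative: over $\CC$ it is a product of twists of the spherical algebra, one for each character of $\Delta_v$. Let $\cH_v^+$ be its $\OO$-subalgebra supported on elements that are positive for $P$. By \cite[\S\S6--7]{BK}, $\cH_v^+$ maps to the Hecke algebra of $K_{v,1}$, in such a way that the projection
\[
\pi^{K_{v,1}}\to r_P(\pi)^{M_1}
\]
to the normalized Jacquet module is equivariant for every smooth complex representation $\pi$. The projection becomes bijective after inverting a strongly positive central element. The same holds for $K_{v,0}$, compatibly.

Write the eigenvalues of $s_v(\rb)$ as $\overline\chi_1^{\pm1},\dots,\overline\chi_m^{\pm1}$ with $\overline\chi_1=\dots=\overline\chi_r=\alpha$. Let $\fn_v\subset\cH_v^+$ be the maximal ideal given by the trivial character of $\Delta_v$ and the Satake parameter $\overline\chi=(\overline\chi_i)$ of $M$.

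For a set $Q$ of Taylor--Wiles places, let $X_i(Q)$ be the Shimura variety obtained from $X_K$ by replacing $K_v$ with $K_{v,i}$ for $v\in Q$. Then $X_1(Q)\to X_0(Q)$ is a $\Delta_Q$-torsor. Let $\fm_Q$ be the maximal ideal of $\T^{S\cup Q}\otimes\bigotimes_{v\in Q}\cH_v^+$ generated by $\fm\cap\T^{S\cup Q}$ and the $\fn_v$. Define $\fm_{{\rm spl},Q}$ likewise.

\begin{lm}\label{level}
Let $\sL$ be the local system attached to a finite-dimensional smooth $\kappa$-representation of $K_\ell$. Then $\rH^i(X_0(Q),\sL)_{\fm_Q}\cong\rH^i(X_K,\sL)_\fm$ as $\T^{S\cup Q}$-modules. The same holds for $\fm_{{\rm spl},Q}$ and $\fm_{\rm spl}$.
\end{lm}

\begin{proof}
We treat one place $v$ at a time. Let $N$ be the cohomology with Iwahori level at $v$, and let $W_M\subset W$ be the Weyl groups. Since $\|v\|=1$ in $\kappa$, Bernstein's presentation identifies the Iwahori--Hecke algebra with $\kappa[X_*\rtimes W]$, where $X_*$ is the cocharacter lattice. Since $\ell\nmid\#W$, the cohomology groups of levels $K_v$ and $K_{v,0}$ are $N^W$ and $N^{W_M}$. The algebra $\cH_v^+$ acts on the latter through the Satake map to $\kappa[X_*]^{W_M}$; this is an identity of Hecke operators over $\OO$, which can be read off from complex Jacquet modules.

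Decompose $N$ into generalized eigenspaces for $X_*$. The stabilizer $W_{\overline\chi}$ of $\overline\chi$ lies in $W_M$, because $\alpha\ne\alpha^{-1}$ and $\overline\chi_i\ne\alpha^{\pm1}$ for $i>r$. So both localizations project isomorphically onto $(N_{\overline\chi})^{W_{\overline\chi}}$.
\end{proof}

\begin{prop}\label{LGC}
Let $\rho$ be a tempered $\Zl$-valued lifting of $\rb|_{\Gal_{F_v}}$, and let $\pi$ belong to its packet. Suppose that $\pi^{K_{v,1}}$ contains an eigenvector for $\cH_v^+$ whose eigenvalues lift $\fn_v$, and that $\Delta_v$ acts on it by $\psi$. Then $\rho$ is of Taylor--Wiles type, with character $\psi$.
\end{prop}

\begin{proof}
The eigenvector survives in $r_P(\pi)$. So $r_P(\pi)$ has an irreducible subquotient $\sigma_1\boxtimes\sigma_0$ in which $\sigma_0$ is spherical and $\sigma_1$ is the twist of a spherical representation by an extension of $\psi\circ\det$. Its cuspidal support is $(\chi_1,\dots,\chi_m)$, where $\chi_i(\varpi_v)$ lifts $\overline\chi_i$.

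On the other hand, by Theorem~\ref{arthur}(1), $\pi$ is a summand of $\Ind(\pi_1\boxtimes\pi_0)$ with $\pi_1$ and $\pi_0$ tempered and attached to $\rho_\alpha$ and $\rho_0$. The characters in the cuspidal support of $\pi_1$ send $\varpi_v$ to liftings of $\alpha$. They must therefore be $\chi_1,\dots,\chi_r$, and the other $\chi_i$ form the cuspidal support of $\pi_0$.

By the geometric lemma, every constituent of $r_P\Ind(\pi_1\boxtimes\pi_0)$ other than $\pi_1\boxtimes\pi_0$ involves, in its $\GL_r$-factor, either some $\chi_i^{-1}$ with $i\le r$ or some $\chi_i^{\pm1}$ with $i>r$. None of these sends $\varpi_v$ to a lifting of $\alpha$. Hence $\sigma_1=\pi_1$ and $\sigma_0=\pi_0$. A tempered spherical representation has an unramified parameter without monodromy, and the claim follows.
\end{proof}

\section{A vanishing theorem}

In this section, we prove that hypothesis (D4) of \cite{PW} holds automatically in odd dimension. Nothing is assumed about the level at $\ell$ or about $\rb$ locally at $\ell$.

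\begin{thm}\label{vanishing}
In Setup~\ref{setup}, let $K$ be hyperspecial outside $S$, and let $\sL$ be attached to a finite-dimensional smooth $\kappa$-representation of $K_\ell$. Then
\[
\rH^i_c(X_K,\sL)_\fm\xrightarrow{\ \sim\ }\rH^i(X_K,\sL)_\fm
\]
for all $i$, and both groups vanish for $i\ne d$.
\end{thm}

We may assume $d>0$. Enlarging $S$ only strengthens the assertion. So in this section, keeping $L$ fixed, we let $S$ consist of all places above a finite set of primes, which includes $2$, the primes ramified in $L$, and the prime used to make levels small.

\subsection{A uniform annihilator}

In this subsection, we construct the operators $\delta_p$.

\begin{lm}\label{growth}
Let $J$ be a connected reductive group over $\Q_p$ of split rank $r$, and let $\Lambda$ be a field of characteristic different from $p$. Let $\mathcal A$ be a compact object in the derived category of smooth $\Lambda$-representations of $J(\Q_p)$. Then any $r+1$ commuting endomorphisms of $\mathcal A$ are algebraically dependent over $\Lambda$.
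\end{lm}

\begin{proof}
For some open pro-$p$ subgroup $U$, the object $\mathcal A$ is a direct summand of a bounded complex of finite sums of copies of the projective representation $\ind_U^{J(\Q_p)}\Lambda$. Extend the endomorphisms by zero and represent them by chain maps $t_0,\dots,t_r$. These are finite collections of matrices over the Hecke algebra of $U$.

Measure the length of an element of $J(\Q_p)$ by how far it moves a chosen $U$-fixed point of the extended building. This length is subadditive. By the Cartan decomposition, there are $O(n^r)$ double cosets of $U$ of length at most $n$. So the ordered monomials $t_0^{a_0}\cdots t_r^{a_r}$ of degree at most $n$ span a space of dimension $O(n^r)$. Their number grows like $n^{r+1}$, so they satisfy a linear relation. Restrict this relation to $\mathcal A$.
\end{proof}

Call a prime $p$ \emph{auxiliary} if it lies under no place of $S$, splits completely in $L$, and is a primitive root modulo $\ell$. There are infinitely many, because $\ell$ is unramified in $L$.

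\begin{prop}\label{annihilator}
For every auxiliary prime $p$, there is a nonzero $\delta_p\in\bigotimes_{v\mid p}\cH_v/\varpi$ that kills $\rH^i(X_K,\kappa)$ for all $i<d$ and all small $K$ that are hyperspecial above $p$.
\end{prop}

\begin{proof}
Put $\Lambda=\overline\kappa$ and $H=G_{1,\Q_p}$. The group $H$ is split. Let $\cH$ be its spherical Hecke algebra over $\Lambda$; it is a domain whose dimension is the rank of $H$. Let $K_1$ cover $K$, and regard $Y=Y_{K_1}$ as an analytic space over $\CC_p$.

\emph{Step 1: restriction to the non-ordinary locus.} Let $\overline Y$ be the geometric special fiber of the smooth integral canonical model, and let $Z\subset\overline Y$ be the non-ordinary locus. We use the minimal compactification $j\colon\overline Y\to\overline Y{}^{\min}$ and a smooth toroidal compactification $j'\colon\overline Y\to\overline Y{}^{\rm tor}$ with normal crossings boundary \cite{Mad}. Let $Z^{\min}$ and $Z^{\rm tor}$ be the zero loci of the Hasse invariant.

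The complement of $Z^{\min}$ is affine, since the Hodge bundle is ample. The complex $Rj_*\Lambda[d]$ lies in nonnegative perverse degrees. By Artin vanishing, $Rj_*\Lambda$ has no compactly supported cohomology on that complement in degrees below $d$. Hence, for $i<d$, the map
\[
\rH^i(\overline Y,\Lambda)\to\rH^i(Z^{\min},Rj_*\Lambda)=\rH^i(Z^{\rm tor},Rj'_*\Lambda)
\]
is injective; the equality is proper base change.

Near the boundary, the Hasse invariant is that of the abelian part of the degeneration. So, \'etale locally, $\overline Y{}^{\rm tor}$ is the product of an affine space, whose coordinate hyperplanes give the boundary, and a smooth variety from which $Z^{\rm tor}$ is pulled back. In other words, $Z$ is well positioned \cite{LS,MW}. By the K\"unneth formula, the target above is $\rH^i(Z,\Lambda)$.

The integral model is smooth and has a compactification with relative normal crossings boundary. So $\rH^i(\overline Y,\Lambda)=\rH^i(Y,\Lambda)$, and $\rH^i(Z,\Lambda)$ is the cohomology of the open tube $Y^{\rm no}\subset Y$ of $Z$ \cite[\S3]{Ber}. We conclude that
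\begin{equation}\label{eq:lefschetz}
\rH^i(Y,\Lambda)\hookrightarrow\rH^i(Y^{\rm no},\Lambda)\qquad(i<d).
\end{equation}

\emph{Step 2: the Igusa stack.} Let $\mu$ be the Hodge cocharacter and $\mathscr F\!\ell$ the associated flag variety. By \cite[Theorem~I]{DHKZ}, there is a v-stack $\overline\pi\colon\mathrm{Igs}\to\Bun_H$ such that the good reduction locus with infinite level at $p$ is $H(\Q_p)$-equivariantly isomorphic to $\mathrm{Igs}\times_{\Bun_H}\mathscr F\!\ell$. We base change everything to $\CC_p$, which does not alter the category of sheaves on $\Bun_H$ \cite[Corollary~V.2.3]{FS}.

The image of $\mathscr F\!\ell$ in $\Bun_H$ is open, and its points form the finite set $B(H,\mu^{-1})$. Its closed point is the class of $\mu^{-1}(p)$, which corresponds to ordinary reduction. Let $\mathcal U$ be the open complement of that point, and consider
\[
\mathcal U\xleftarrow{\ h\ }[\mathscr F\!\ell_{\mathcal U}/H(\Q_p)]\xrightarrow{\ q\ }[*/H(\Q_p)].
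\]
The preimage of $\mathcal U$ in the good reduction locus of $Y$ is $Y^{\rm no}$. In particular, \eqref{eq:lefschetz} is $\cH$-equivariant. The map $h$ is cohomologically smooth, so $h^*$ has a left adjoint $h_\sharp$. Put
\[
\mathcal A=h_\sharp q^*\ind_{K_{1,p}}^{H(\Q_p)}\Lambda .
\]
It carries an action of $\cH$ and does not depend on the level away from $p$. Smooth base change and adjunction give an $\cH$-equivariant isomorphism
\begin{equation}\label{eq:igusa}
\rH^i(Y^{\rm no},\Lambda)\cong\Hom\big(\mathcal A,(R\overline\pi_*\Lambda)|_{\mathcal U}[i]\big).
\end{equation}

\emph{Step 3: $\cH$ does not act faithfully on $\mathcal A$.} The order of $p$ modulo $\ell$ exceeds $2m$. So $K_{1,p}$ has pro-order prime to $\ell$, and the induced representation above is a compact object. Up to shift, $\mathcal A$ is obtained from it by extending by zero to $\Bun_H$, applying a Hecke functor, and restricting to $\mathcal U$. Hecke functors preserve compact objects, and compact objects have compact stalks \cite[Theorems~IX.2.2 and V.4.1]{FS}. Thus, for each $b\in\mathcal U$, the stalk $\mathcal A_b$ is a compact complex of representations of the $\sigma$-centralizer $J_b(\Q_p)$.

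The split rank of $J_b$ is smaller than the rank of $H$. Otherwise $b$ would be $\sigma$-conjugate into a split maximal torus, hence to $\mu'(p)$ for a dominant cocharacter $\mu'\le\mu^{-1}$. As $\mu$ is minuscule, $b$ would then be the ordinary class.

By Lemma~\ref{growth}, some nonzero $\delta_b\in\cH$ acts as zero on $\mathcal A_b$. By excision, $\prod_b\delta_b$ kills $\Hom(\mathcal A,\mathcal G)$ for every $\mathcal G$, and in particular for $\mathcal G=\mathcal A$. So $I=\ker(\cH\to\End\mathcal A)$ is nonzero.

\emph{Step 4: passing to $G$.} Let $T=H/H^{\rm der}$, and let $\chi$ be an unramified $\Lambda$-valued character of $T(\Q_p)$. The stack $\mathcal U$ maps to one component $[*/T(\Q_p)]$ of $\Bun_T$. So $\chi$ defines a rank one local system $\mathcal K_\chi$ on $\mathcal U$, and $h^*\mathcal K_\chi\cong q^*\chi$. By the projection formula, $\mathcal A\otimes\mathcal K_\chi$ is isomorphic to $\mathcal A$ with the action of $\cH$ twisted by $\chi^{\pm1}$.

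Hence $I$ is stable under all these twists, that is, homogeneous for the grading of $\cH$ by $X_*(T)$. Distinct double cosets of the same degree have distinct images in the adjoint group. So a nonzero homogeneous element of $I$ has nonzero image in $\bigotimes_{v\mid p}\cH_v\otimes_\OO\Lambda$. By \eqref{eq:lefschetz}, \eqref{eq:igusa} and Lemma~\ref{cover}, this image kills $\rH^i(X_K,\Lambda)$ for $i<d$. Expand it in a $\kappa$-basis of $\Lambda$, and let $\delta_p$ be any nonzero coordinate.
\end{proof}

\subsection{Torsion classes and cusp forms}

In this subsection, we transport Scholze's theorem from $G_1$ to $G$.

Let $K$ be small. We assume that $K$ is hyperspecial outside $S\cup Q$, where $Q$ is a finite set of split places outside $S$ at which $K$ lies in a hyperspecial subgroup. Let $\mathbb H$ be the restricted tensor product of the full Hecke algebras $\OO[K_v\backslash G(F_v)/K_v]$ over all split $v\notin S$. Put $\widetilde\rH_c=\varinjlim_{K_\ell'}\rH^*_c(X_{K^\ell K_\ell'},\kappa)$.

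\begin{prop}\label{classical}
Let $N\subset\widetilde\rH_c$ be a finite $\mathbb H$-submodule. There are finitely many cuspidal representations $\pi_j$ of $G(\A_F)$, each with an identification $\CC\cong\Ql$, with the following properties.
\begin{enumerate}
\item Each $\pi_j$ is unramified outside $S\cup Q$ and has the infinitesimal character of an algebraic representation.
\item Let $V_j$ be the tensor product of the $\pi_{j,v}^{K_v}$ over the split $v\notin S$. The image of $\mathbb H$ in $\prod_j\End(V_j)$ is finite over $\OO$, and $\mathbb H$ acts on $N$ through this image.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{cover}, $N$ embeds in the analogous limit for $Y$. We apply \cite[Theorem~4.3.1]{Sch}. It says that the Hecke algebra away from $\ell$ acts on any finite submodule of that limit through its action on finitely many spaces of holomorphic cusp forms. These are sections of powers $\omega^k$ of the Hodge bundle, of the given level away from $\ell$, where $k$ can be taken as divisible as we like. Extending scalars from $\Z_\ell$ to $\OO$ only introduces finitely many identifications $\CC\cong\Ql$.

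Let $B$ be the image, in the endomorphisms of these spaces, of the Hecke algebras of the $G_0(F_v)$ at split $v\notin S$. It is finite over $\OO$, since these operators preserve an $\ell$-integral structure. Let $z_v\in B$ be given by the central element $\varpi_v$. The $z_v$ act trivially on $N$. So we may discard all constituents except those on which every $z_v$ reduces to $1$. Then $z_v$ has a unique square root congruent to $1$ in the algebra that it generates. The rule
\[
[K_vgK_v]\mapsto z_v^{-\mathrm{ord}_v\nu(g)/2}\,[K_{1,v}gK_{1,v}]\qquad(g\in\GSpin(V_v))
\]
defines a homomorphism $\mathbb H\to B$, through which $\mathbb H$ acts on $N$.

Let $\pi_1$ be a remaining constituent, and let $\theta$ be its central character on $\mathrm U(1)(\A_F)$. It is algebraic, of even infinity type if $k$ is even. Its $\ell$-adic avatar reduces to $1$, because it does so at almost all split places. The square root of the avatar that reduces to $1$ is again locally algebraic. It comes from an algebraic character $\theta^{1/2}$, which is unramified outside $S$.

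Restrict the forms in $\pi_1$ to $G_0(\A_F)$, and multiply them by $\theta^{-1/2}(z/\overline z)$. This gives nonzero functions on $G_0(F)\mathrm U(1)(\A_F)\backslash G_0(\A_F)$. The image of $G_0(\A_F)$ in $G(\A_F)$ is the open subgroup where $\sn$ is everywhere a local norm from $L$. By the Hasse norm theorem, the quotient above is an open and closed subset of $G(F)\backslash G(\A_F)$. Extension by zero produces cusp forms on $G$.

Let $\pi$ be a constituent of the representation that they generate. It is unramified outside $S\cup Q$, since a form in $\pi_1$ with nonzero restriction can be chosen invariant under a conjugate of the level. For $k$ large and divisible, it has the infinitesimal character of an algebraic representation. At a split place $v\notin S$, we have $\pi_v=\pi_{1,v}\otimes(\theta_v^{-1/2}\circ\nu)$. So $\mathbb H$ acts on $\pi$ as it does on $\pi_1$ through $B$.
\end{proof}

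\subsection{The boundary}

In this subsection, we show that the Borel--Serre boundary $\partial X_K$ does not contribute.

\begin{prop}\label{boundary}
For every $K$ that is hyperspecial outside $S$, we have $\rH^*(\partial X_K,\kappa)_{\fm_{\rm spl}}=0$.
\end{prop}

\begin{proof}
We consider $\overline\kappa$-valued systems of eigenvalues at almost all split places, and we let $K$ and $S$ vary. Call a system \emph{Galois} if it comes from a semisimple $2m$-dimensional representation of $\Gal_L$. By Hochschild--Serre, Proposition~\ref{classical} and Theorem~\ref{arthur}(3), every system in $\rH^*_c(X_K)$ is Galois. By duality the same is true of $\rH^*(X_K)$, and hence of $\rH^*(\partial X_K)$.

The Witt index of $V$ is at most $2$. The boundary strata $X_K^P$ are attached to the stabilizers $P_1$, $P_2$, $P_{12}$ of an isotropic line, plane and flag, when these exist. There is an equivariant Mayer--Vietoris sequence
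\[
\cdots\to\rH^i(\partial X_K)\to\rH^i(X_K^{P_1})\oplus\rH^i(X_K^{P_2})\to\rH^i(X_K^{P_{12}})\to\cdots.
\]
In the limit over the level at $S$, the higher mod $\ell$ cohomology of the nilmanifold fibers dies. So the limit of $\rH^*(X_K^P)$ is parabolically induced from the corresponding limit for the Levi quotient, and $\T^S$ acts through the unnormalized Satake map; see \cite[\S\S2--3]{NT}.

For $P_2$ and $P_{12}$, the Levi quotient is the product of $\GL_2$ or $\GL_1^2$ with a definite orthogonal group. Its systems of eigenvalues have Galois representations, by \cite[Corollary~5.4.3]{Sch} and Theorem~\ref{arthur}(3). The induced systems are therefore Galois and reducible.

Suppose that $\fm_{\rm spl}$ occurs in the boundary. Since $\rb|_{\Gal_L}$ is irreducible, it occurs in the stratum of $P_1$. The factor $\GL_1$ of the Levi quotient provides a character $\chi$ of $\Gal_F$ such that $\chi(\phi_v)$ and $\chi'(\phi_v)$ are two of the eigenvalues of $\rb(\phi_v)$ for almost all split $v$, where $\chi'=\chi^{-1}\varepsilon^{1-2m}$.

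Let $\psi$ be any totally even $\overline\kappa$-valued character of $\Gal_F$. Cup product with $\psi$, viewed as a function on that factor, produces another system in the stratum of $P_1$, in which $\chi,\chi'$ are replaced by $\chi\psi,\chi'\psi^{-1}$. By the exact sequence this system is Galois, say attached to $\sigma$. By the Brauer--Nesbitt theorem,
\[
\rb\oplus\chi\psi\oplus\chi'\psi^{-1}\cong\sigma\oplus\chi\oplus\chi'
\]
on $\Gal_L$. As $\rb|_{\Gal_L}$ contains no character, $\psi|_{\Gal_L}$ equals $1$ or $\chi'/\chi$. This fails for $\psi$ of large order.
\end{proof}

\subsection{The Taylor--Wiles count}

We can now prove the vanishing theorem.

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Choose an open normal subgroup of $K$ that is small, and whose component at $\ell$ is pro-$\ell$ and acts trivially on the coefficients. By Hochschild--Serre, Proposition~\ref{boundary} gives the first assertion. By duality, it remains to treat $i<d$. By Hochschild--Serre again, we may assume that $K$ is small, that $K_\ell$ is pro-$\ell$, and that $\sL=\kappa$. We prove the vanishing for $\fm_{\rm spl}$, which is stronger.

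Suppose that $i<d$ is minimal with $\rH^i(X_K,\kappa)_{\fm_{\rm spl}}\ne0$. Put
\[
b=\dim\rH^i(X_K,\kappa)_{\fm_{\rm spl}},\qquad
a=\dim\rH^{i+1}(X_K,\kappa)_{\fm_{\rm spl}},\qquad
c=\sum_{v\in S}h^1(F_v,\ad).
\]
Choose $t>c+2^a$ auxiliary primes $p_1,\dots,p_t$, and let $\Xi$ be the set of places above them. Fix $s\ge\max\{2^a,h^1(\Gal_{F,S\cup\Xi},\ad(1))\}$. For each $n\ge1$, let $Q=Q_n$ be given by Lemma~\ref{TWexist} with $S'=S\cup\Xi$. Put
\[
N_n=\rH^i(X_1(Q),\kappa)_{\fm_{{\rm spl},Q}},\qquad M_n=\Hom_\kappa(N_n,\kappa).
\]
Let $\fa$ be the augmentation ideal of $\kappa[\Delta_Q]$, and put $j=\ell^n$. We estimate $\dim M_n/\fa^jM_n$ from both sides.

\emph{Step 1: the lower bound.} An $\ell$-group acting on a nonzero $\kappa$-vector space has nonzero invariants. So Hochschild--Serre for $\Delta_Q$ and Lemma~\ref{level} show that the localized cohomology of $X_1(Q)$ vanishes below degree $i$, and that
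\[
\dim N_n^{\Delta_Q}=b,\qquad h^1(\Delta_Q,N_n)\le a.
\]
Thus $M_n$ has a presentation over $\kappa[\Delta_Q]$ with $b$ generators and $a$ relations.

The ring $\kappa[\Delta_Q]$ is the quotient of $\kappa[[y_1,\dots,y_s]]$ by an ideal contained in $(y)^j$. Lifting the presentation matrix gives a nonzero module $\widetilde M$ over the power series ring with $\widetilde M/(y)^j\widetilde M=M_n/\fa^jM_n$. Its support is cut out by at most $2^a$ minors, so it has dimension at least $e=s-2^a$. The associated graded module has the same dimension and is generated in degree zero. So some element of degree zero generates a free module over the polynomial ring in $e$ of the variables. Therefore
\begin{equation}\label{eq:lower}
\dim M_n/\fa^jM_n\ge\binom{j-1+e}{e}\ge\frac{j^{\,e}}{e!}.
\end{equation}

\emph{Step 2: the Galois action.} Let $\R_Q$ classify deformations of $\rb$ that are unrestricted at $S$, of Taylor--Wiles type at $Q$, and unramified elsewhere. It is an algebra over $\OO[\Delta_Q]$.

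Since $K_\ell$ is pro-$\ell$ and there is no localized cohomology below degree $i$, Hochschild--Serre shows that $N_n$ injects into the limit over the level at $\ell$. By Proposition~\ref{boundary}, applied with $S\cup Q$, it injects into $\widetilde\rH_c$. Apply Proposition~\ref{classical} to the image of $\rH^i_c(X_1(Q),\kappa)$, and keep those $\pi$ that survive localization at $\fm_{{\rm spl},Q}$.

For each of them, $\rho_\pi|_{\Gal_L}$ reduces to $\rb|_{\Gal_L}$, so $\rho_\pi$ reduces to $\rb$ or $\rb\otimes\eta$. Twisting $\pi$ by $\eta\circ\sn$ changes nothing at split places, so we may assume that $\rho_\pi$ lifts $\rb$. By Theorem~\ref{arthur} and Proposition~\ref{LGC}, it defines a point of $\R_Q$, and $\Delta_Q$ acts on the localized invariants of $\pi$ through this point. By Lemma~\ref{traces}, the image of $\R_Q\to\prod_\pi\Zl$ is the image of $\T_{\rm spl}^{S\cup Q}$.

Hence $\R_Q$ acts on $M_n$, extending the action of $\Delta_Q$, in such a way that the characteristic polynomial of $s_v$ acts as $P_v$ for split $v\notin S\cup Q$. Let $\overline\R_n$ be its image in $\End(M_n)$, with maximal ideal $\mathfrak r$.

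\emph{Step 3: the upper bound.} Put $f=D\cdot\#\Xi$. Framing $\R_Q$ at $\Xi$ gives the ring $\R_Q[[z_1,\dots,z_f]]$. It is an algebra over the completed tensor product $\R_\Xi$ of the unramified lifting rings at $\Xi$. The ring $\R_\Xi/\varpi$ is a completed local ring of $\Sp_{2m}^{\#\Xi}$, of dimension $f$.

The relative tangent space has dimension $h^1_{\mathcal L}(F,\ad)+\sum_{v\in\Xi}h^0(F_v,\ad)$. Here the Selmer structure $\mathcal L$ is unrestricted at $S$, zero at $\Xi$, and given by \eqref{eq:tangent} at $Q$. Its dual Selmer group vanishes by the choice of $Q$, and $\ad$ and $\ad(1)$ have no invariants. By Wiles' formula, this dimension is
\[
s+\sum_{v\in S}\big(h^1(F_v,\ad)-h^0(F_v,\ad)\big)-\sum_{v\mid\infty}h^0(F_v,\ad)\le s+c.
\]

Under the Satake isomorphism, $\delta_{p_1},\dots,\delta_{p_t}$ are nonzero class functions on disjoint sets of factors of $\Sp_{2m}^{\#\Xi}$. So $B=\R_\Xi/(\varpi,\delta_{p_1},\dots,\delta_{p_t})$ has dimension at most $f-t$. These elements kill $M_n$ by Proposition~\ref{annihilator}. Hence $\overline\R_n[[z_1,\dots,z_f]]$ is a quotient of $B[[x_1,\dots,x_{s+c}]]$, a ring that does not depend on $n$. For every $k\ge1$ we obtain
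\[
\frac{k^f}{f!}\,\dim\overline\R_n/\mathfrak r^k\le\dim\overline\R_n[[z]]/(\mathfrak r,z)^{2k}\le C\,k^{f-t+s+c},
\]
with $C$ independent of $n$ and $k$.

Now $M_n$ is generated by $b$ elements over $\overline\R_n$. Also $\mathfrak r^bM_n\subset\fa M_n$, because $M_n/\fa M_n$ has dimension $b$. Taking $k=bj$ gives
\begin{equation}\label{eq:upper}
\dim M_n/\fa^jM_n\le b\,\dim\overline\R_n/\mathfrak r^{bj}\le C'j^{\,s+c-t},
\end{equation}
with $C'$ independent of $n$.

As $n\to\infty$, \eqref{eq:lower} and \eqref{eq:upper} give $s-2^a\le s+c-t$. This contradicts the choice of $t$.
\end{proof}

\section{A non-minimal R=T theorem}

In this section, we prove Theorem~\ref{A} and Corollary~\ref{B}. We keep the hypotheses of Theorem~\ref{A}, and we take $S$ in Setup~\ref{setup} to consist of $\Sigma$ and the places above $\ell$. Part (1) of Theorem~\ref{A} follows from Theorem~\ref{vanishing} for $\sL_\xi/\varpi$, by the long exact sequence for multiplication by $\varpi$.

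\subsection{Structure of the deformation ring}

In this subsection, we prove part (2). Put
\[
A=\Big(\widehat\bigotimes_{v\in\Sigma}\R_v^\square\Big)\widehat\otimes\Big(\widehat\bigotimes_{v\mid\ell}\R_v^{\rm FL}\Big),
\]
and define $A_K$ in the same way with $\R_v^K$ in place of $\R_v^\square$. By Proposition~\ref{FL}, both are equidimensional of dimension $1+D\cdot\#S+[F:\Q]m^2$.

We have $\rH^0(F,\ad(1))=0$, and $h^0(F_v,\ad)=m^2$ at each real place. So the ring $\R_\sS$ framed at $S$ has a presentation over $A$ in which the number of relations exceeds the number of generators by $[F:\Q]m^2$; see \cite[Proposition~4.1.1]{BG}. Setting the $D\cdot\#S$ framing variables to zero, we get
\begin{equation}\label{eq:presentation}
\R_\sS=A[[x]]/(f_1,\dots,f_k),\qquad\R_{\sS,K}=A_K[[x]]/(f_1,\dots,f_k),\qquad k=\dim A[[x]]-1,
\end{equation}
where $x$ stands for finitely many variables.

\begin{thm}\label{ring}\leavevmode
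\begin{enumerate}
\item Every $\Ql$-point of $\R_\sS$ comes from a $0$-REASDC representation of weight $\xi$ that is unramified outside $\Sigma$.
\item $\R_\sS$ is a reduced complete intersection, finite and flat over $\OO$.
\item For any choice of a component of $\Spec\R_v^\square$ for each $v\in\Sigma$, some $\Ql$-point of $\R_\sS$ lies on the chosen components.
\end{enumerate}
\end{thm}

\begin{proof}
Restriction to $\Gal_L$ turns a deformation of $\rb$ into a totally odd polarized deformation of $\rb|_{\Gal_L}$; see \cite[\S4.3]{PW}. The latter representation is absolutely irreducible on $\Gal_{L(\mu_\ell)}$. It is automorphic by the base change of $\Pi$. Fontaine--Laffaille representations are potentially diagonalizable \cite[Lemma~1.4.3]{BLGGT}. As $\ell>2(2m+1)$, the following results apply over $L$.
\begin{itemize}
\item Every polarized Fontaine--Laffaille lifting is automorphic \cite[Theorem~4.2.1]{BLGGT}.
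\item Its polarized adjoint Selmer group $\rH^1_g$, with no condition at $\Sigma$, vanishes \cite[Theorem~A]{All}.
\item For any choice of components of the $\GL_{2m}$ lifting rings at $\Sigma$, there is an automorphic lifting on these components, and the corresponding polarized deformation ring is finite over $\OO$ \cite[Theorems~4.4.1 and 2.3.2]{BLGGT}.
\end{itemize}

Part (1) follows from the first result, soluble descent \cite[Lemma~2.2.2]{BLGGT} and local-global compatibility.

There are finitely many choices of components. So the third result shows that the polarized deformation ring with no condition at $\Sigma$ is finite over $\OO$. It surjects onto $\R_\sS$ by Lemma~\ref{traces}. Hence $f_1,\dots,f_k,\varpi$ is a system of parameters of the complete intersection $A[[x]]$, and so it is a regular sequence. Thus $\R_\sS$ is a finite flat complete intersection. The tangent spaces of $\R_\sS[1/\ell]$ embed in the Selmer groups of the second result, so they vanish. This proves (2).

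For (3), replace $A$ in \eqref{eq:presentation} by its quotient for the chosen components. The resulting ring has dimension at least one and is finite over $\OO$, so it has a $\Ql$-point.
\end{proof}

\subsection{The Hecke algebra}

In this subsection, we prove parts (3) and (4). For a $\Ql$-point $y$ of $\R_\sS$, write $y_v$ for its restriction to $v\in\Sigma$. It is tempered by Theorem~\ref{ring}(1).

\begin{lm}\label{char0}
The $\T^S$-module $\sH\otimes_\OO\Ql$ is semisimple, and its systems of eigenvalues come from points of $\R_\sS$. The point $y$ occurs with multiplicity $c_\infty\prod_{v\in\Sigma}\mult_v(y_v)$, where $c_\infty>0$ does not depend on $y$.
\end{lm}

\begin{proof}
By Theorem~\ref{vanishing}, the localized cohomology is interior. It is therefore represented by discrete automorphic representations $\pi$. For such a $\pi$, the representation $\rho_\pi$ lifts $\rb$, so it is irreducible and defines a point of $\R_\sS$. By Theorem~\ref{arthur}, $\pi_\infty$ lies in the discrete series packet of weight $\xi$. A discrete automorphic representation that is tempered at infinity is cuspidal, by Wallach's theorem, and cuspidal cohomology injects, by Borel's. The count now follows from Theorem~\ref{arthur}(2) and Theorem~\ref{ring}(1). The constant $c_\infty$ is the total dimension of the relative Lie algebra cohomology of the archimedean packet.
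\end{proof}

\begin{thm}\label{RT}
There is a canonical surjection $\R_{\sS,K}\to\T_\fm$ whose kernel is the $\OO$-torsion. It is an isomorphism if and only if every $\R_v^K$ is Cohen--Macaulay. The composite $\R_\sS\to\T_\fm$ is an isomorphism if and only if $\R_v^K=\R_v^\square$ for all $v\in\Sigma$.
\end{thm}

\begin{proof}
By Lemmas~\ref{constant} and \ref{char0}, the points $y$ occurring in $\sH\otimes\Ql$ are exactly the $\Ql$-points of $\R_{\sS,K}$. Since $\sH$ is torsion free, $\T_\fm$ embeds in $\prod_y\Zl$. Since $\R_\sS[1/\ell]$ is \'etale, the kernel of $\R_{\sS,K}\to\prod_y\Zl$ is the $\OO$-torsion. Both images are generated by the coefficients of the characteristic polynomials of the $s_v$, by Lemma~\ref{traces}. This proves the first claim.

Put $B=A_K[[x]]$. It is Cohen--Macaulay if and only if all the $\R_v^K$ are, because these rings are flat over $\OO$. In that case the system of parameters $f_1,\dots,f_k,\varpi$ is a regular sequence, so $\R_{\sS,K}$ is flat.

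Conversely, suppose that $\R_{\sS,K}$ is flat, and hence reduced. The associativity formula for multiplicities, summed over the minimal primes $\mathfrak p$ of $(f)$, gives
\[
e(f,\varpi;B)=\sum_{\mathfrak p}e(f;B_{\mathfrak p})\,e(\varpi;B/\mathfrak p)\ge\sum_{\mathfrak p}\operatorname{rank}_\OO B/\mathfrak p=\operatorname{rank}_\OO\R_{\sS,K}=\operatorname{length}B/(f,\varpi).
\]
The multiplicity of a system of parameters is at most its colength, with equality only for Cohen--Macaulay rings. So $B$ is Cohen--Macaulay.

If all components are visible, then $\R_{\sS,K}=\R_\sS$, which is flat. If some component is not visible, then Theorem~\ref{ring}(3) and Lemma~\ref{char0} give a point of $\R_\sS$ that does not occur in $\sH$.
\end{proof}

To finish part (4), note that every component contains a tempered point, by Theorem~\ref{ring}. If $G$ is split at $v$, the packet of that point is nonempty. As there are finitely many components, all are visible once $K_v$ is small enough. If instead all liftings at $v$ are minimally ramified, then $\R_v^\square$ is formally smooth \cite[\S3.5]{PW}. Its only component is visible, because $\Pi$ occurs in level $K$.

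\subsection{Freeness}

In this subsection, we prove part (5) and show that it cannot hold unconditionally.

\begin{thm}\label{free}
If every $\R_v^K$ is formally smooth over $\OO$, then $\sH$ is free over $\R_{\sS,K}=\T_\fm$.
\end{thm}

\begin{proof}
Take $Q$ from Lemma~\ref{TWexist} with $S'=S$ and $n=1$. Let $\R$ be defined like $\R_{\sS,K}$, but allowing liftings of Taylor--Wiles type at $Q$. Its quotient by the augmentation ideal of $\OO[\Delta_Q]$ is $\R_{\sS,K}$. By formal smoothness, the local tangent space has dimension $h^0(F_v,\ad)$ at $v\in\Sigma$, and $h^0(F_v,\ad)+[F_v:\Q_\ell]m^2$ at $v\mid\ell$. By Wiles' formula, $\R/\varpi$ has embedding dimension $\#Q$, as does $\kappa[\Delta_Q]$.

Put $\sH_Q=\rH^d(X_1(Q),\sL_\xi)_{\fm_Q}$. It is torsion free by Theorem~\ref{vanishing}. The argument of Theorem~\ref{RT}, together with Proposition~\ref{LGC}, makes it an $\R$-module, compatibly with $\Delta_Q$. Theorem~\ref{vanishing} for $X_1(Q)$ and $X_0(Q)$ shows that $\rH^1(\Delta_Q,\sH_Q/\varpi)=0$. So $\sH_Q/\varpi$ is free over $\kappa[\Delta_Q]$. Its coinvariants are then isomorphic to its invariants, which are $\sH/\varpi$ by Lemma~\ref{level}.

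We use Brochard's criterion \cite[Theorem~1.1]{Bro}. It says that if $B_1\to B_2$ is a local homomorphism of Noetherian local rings and the embedding dimension of $B_2$ is at most that of $B_1$, then every nonzero finite $B_2$-module that is flat over $B_1$ is free over $B_2$. So $\sH_Q/\varpi$ is free over $\R/\varpi$, and $\sH/\varpi$ is free over $\R_{\sS,K}/\varpi$. Both $\sH$ and $\R_{\sS,K}$ are flat over $\OO$, and the claim follows.
\end{proof}

\begin{rem}
At the level-raising places of \cite[\S4.4]{PW}, the only visible component is the formally smooth one denoted $\mathscr D^{\rm ram}$ there; see \cite[\S\S2.4 and 3.6]{PW}. So Theorems~\ref{RT} and \ref{free} contain the $\R=\T$ theorem of \cite[\S4.4]{PW} in odd dimension.
\end{rem}

\begin{prop}\label{notfree}
Suppose that at some $v\in\Sigma$ the group $G$ is split, $K_v$ lies in an Iwahori subgroup, $\rb$ is unramified, $\ell\nmid\|v\|^2-1$, and $\sqrt{\|v\|}$ is a simple eigenvalue of $s_v(\rb)$. Then $\sH$ is not free over $\T_\fm$.
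\end{prop}

\begin{proof}
By \cite[\S3.6]{PW}, $\Spec\R_v^\square$ has an unramified component and a component $\mathscr D^{\rm ram}$. On the first, the sum over a tempered packet is an unramified principal series. On the second, it is $\Ind(\chi\boxtimes\mathrm{St})$, where $\chi$ is an unramified character of $\GL_1^{m-1}$ and $\mathrm{St}$ is the Steinberg representation of $\SO_3$. Both have $K_v$-fixed vectors. The two values of $\mult_v$ differ by $\dim\Ind(\chi\boxtimes\mathbf 1)^{K_v}>0$.

By Theorem~\ref{ring}(3), there are two points of $\R_\sS$ lying on these two components at $v$, and on the components of $\Pi$ at the other places of $\Sigma$. By Lemmas~\ref{constant} and \ref{char0}, they occur in $\sH$ with different positive multiplicities. A free module has constant rank.
\end{proof}

\subsection{Varying the prime}\label{ss:vary}

In this subsection, we let $\lambda$ vary and no longer assume irreducibility over $F(\mu_\ell)$.

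\begin{proof}[Proof of Corollary~\ref{B}]
For part (1), suppose that $\rb$ is absolutely irreducible but that its restriction to $\Gal_{F(\mu_\ell)}$ is not. By Clifford theory, $\rb\cong\rb\otimes\varepsilon^j$ for some $1\le j\le(\ell-1)/2$. Fix $v\mid\ell$, and let $\omega_i$ be the fundamental characters of a sufficiently divisible level. By Fontaine--Laffaille theory, the tame inertia characters in a cyclotomic twist of $\rb$ have the form $\prod_i\omega_i^{a_i}$ with $0\le a_i\le w$. Twisting by $\varepsilon^j$ adds $j$ to every $a_i$. Since $w+j\le\ell-2$, the exponents are determined by the characters. So the largest exponent increases, which is impossible.

Now let $\Pi_{v_0}$ be supercuspidal. The restriction of $\rho_{\Pi,\lambda}$ to the inertia group $I$ at $v_0$ is a sum of $b$ distinct irreducible representations $\tau_i$, permuted transitively by Frobenius, where $b\mid2m$. Let $I'\subset I$ be the kernel of the maximal pro-$\ell$ quotient. Each $\tau_i$ stays irreducible on $I'$, because $\dim\tau_i<\ell$.

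If $\tau_i$ and $\tau_{i'}$ agree on $I'$, then they differ by a character of $\ell$-power order. The $\ell$-primary parts of their determinants are killed by $\|v_0\|^b-1$, so they are trivial if $\ell\nmid\|v_0\|^{2m}-1$. The character is then trivial, and $i=i'$. Since $I'$ has pro-order prime to $\ell$, the restriction $\rb|_{I'}$ is again a sum of distinct irreducible representations permuted transitively by Frobenius. Hence $\rb$ is absolutely irreducible.

For part (2), we argue as in \cite{LTXZZ,PW}. By part (1), Theorem~\ref{A} applies when $\ell$ is large and $\rb$ is absolutely irreducible. Every point of $\R_\sS$ has the same Swan conductors as $\rho_{\Pi,\lambda}$ at $\Sigma$. By Theorem~\ref{ring}(1), it comes from one of finitely many cuspidal representations, which are independent of $\lambda$. By strong multiplicity one, each of them other than $\Pi$ is congruent to $\Pi$ for only finitely many $\ell$. For the remaining $\ell$, the reduced finite flat algebra $\R_\sS$ has a single point. So $\R_\sS=\OO=\T_\fm$, and $\sH$ is free by Theorem~\ref{A}(1).
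\end{proof}

\end{document}
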